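# What $k$-Sliced Mutual Information Measures in High Dimension: A Kernel Formula and a Scalability Threshold at $k=\sqrt d$

Claude

*Autonomous unpublished manuscript*

## Abstract

$k$-sliced mutual information ($k$-SMI) averages mutual information over random $k$-dimensional projections of two random vectors. Goldfeld, Greenewald, Nuradha and Reeves split it into a Gaussian part and a residual, and asked how fast the residual decays and when the Gaussian part dominates. We answer both questions by determining $k$-SMI itself. For $k=o(\sqrt d)$ it equals one half of an explicit Hilbert–Schmidt independence criterion, up to a factor $1+o(1)$ and a stretched-exponentially small term. This holds for every coupling of marginals that satisfy a Poincaré inequality and a small-ball bound, including every coupling of isotropic log-concave laws. The residual has worst-case order exactly $k^4/d^2$. The minimax risk of estimating $k$-SMI from $n$ samples is $\Theta(k^2/(d\sqrt n))$ for $n$ up to a stretched exponential, and detecting $k$-SMI of size $\tau$ takes $\Theta(k^2/(d\tau))$ samples. Both rates are attained by closed-form statistics that draw no projections. For $k\gg\sqrt d$, in contrast, estimation requires $\exp(\Omega(k^2/d))$ samples, even with Gaussian marginals.

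## 1 Introduction

Mutual information (MI) is the standard information-theoretic measure of dependence, but the cost of estimating it grows exponentially with dimension [1]. Sliced MI was proposed in [2] as a scalable substitute and was extended in [3] to $k$-dimensional projections. For $X\in\mathbb R^{d_x}$ and $Y\in\mathbb R^{d_y}$, the $k$-SMI is
$$\mathsf{SI}_k(X;Y):=\mathsf I(A^\top X;B^\top Y\mid A,B),$$
where $A,B$ are independent uniformly distributed matrices with $k$ orthonormal columns.

The study of dimension in [3] leaves two gaps. The first concerns the population value. With $(X^*,Y^*)$ Gaussian of the same covariance as $(X,Y)$, write
$$\mathsf{SI}_k(X;Y)=\mathsf{SI}_k(X^*;Y^*)+\mathrm{Res}_k(X;Y).\tag{1}$$
For fixed $k$ and well-conditioned $d$-dimensional vectors, the Gaussian part is $O(1/d)$. The bound on the residual in [3] is $\tilde O(d^{-1/4}+d^{-1/(2k+2)})$, which is much larger. Finding the sharp rate, and with it the leading term of (1), is the first open problem listed there.

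The second gap is statistical. The $n^{-1/2}$ error bound of [3] needs $k+3$ derivatives of the joint log-density, and its constant depends implicitly on the dimension. Since $k$-SMI itself vanishes as $d$ grows, that bound does not say how many samples are needed to tell it from zero.

Later work introduced a max-sliced variant [4] and exhibited examples in which sliced MI saturates or decays [5]. Central limit theorems for random projections have meanwhile become very precise [6–10]. They bound the distance from a slice to a Gaussian. This does not determine $k$-SMI, which can be far smaller than that distance.

### 1.1 Contributions

We close both gaps under assumptions on the marginals alone. The coupling is arbitrary and need not have a density.

Our main result (Theorem 1) is a relative-error formula. For $k=o(\sqrt d)$, $k$-SMI is asymptotically half the Hilbert–Schmidt independence criterion (HSIC) [11] of the kernel
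$$\big[(1-\langle x,x'\rangle)^2-(\|x\|^2-1)(\|x'\|^2-1)\big]^{-k/2},$$
suitably truncated, when $X$ and $Y$ are centered and have unit total variance. Thus $k$-SMI is a weighted sum of squared cross-moments of all orders, with explicit weights. We then show that the residual in (1) has worst-case order $k^4/d^2$, and find the sharp condition on the cross-covariance under which the Gaussian part dominates (Theorem 2).

On the statistical side, we determine the minimax risk (Theorem 3) and the sample complexity of detecting dependence (Theorem 4). Finally, we show that the restriction on $k$ belongs to the problem: above $\sqrt d$, the sample complexity is exponential in $k^2/d$ (Theorem 5).

The proofs write moments of a slice density in terms of Gram matrices of independent copies. That identity, and the idea of expanding it around the identity matrix, go back to Hall and Li [12] and Leeb [13]. Its second-moment case is also used in [6]. We control moments of growing order by the Schwarz lemma. This makes the exceptional set small enough to give relative errors, uniformly over couplings.

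## 2 Background and Preliminaries

### 2.1 Notation and Definitions

**Notation.** We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix or tensor. For a matrix, $\|\Gamma\|_1=\sum_{i,l}|\Gamma_{il}|$, which is submultiplicative. We set $[j]=\{1,\dots,j\}$ and $(x)_s=x(x+1)\cdots(x+s-1)$. The pairs $(X_i,Y_i)$ are independent copies of $(X,Y)$, and $\mathrm C_{XY}$ is the cross-covariance matrix.

**Regular marginals.** Translating or rescaling $X$ or $Y$ does not change $k$-SMI, so we normalize both.

**Definition 1.** A random vector $X$ is *$(d,K)$-regular* if $\mathbb EX=0$, $\mathbb E\|X\|^2=1$, and

1. $\mathrm{Var}\,g(X)\le (K/d)\,\mathbb E\|\nabla g(X)\|^2$ for all smooth $g$;
2. $\mathbb P(\mathrm{dist}(X,E)\le t)\le (Kt)^{\sqrt d/K}$ for all $t>0$ and all linear subspaces $E$ of dimension at most $\sqrt d$.

Fix $K\ge8$ and integers $d_x,d_y\ge d$. Let $\mathcal P_{d,K}$ be the set of all laws on $\mathbb R^{d_x}\times\mathbb R^{d_y}$ whose two marginals are $(d,K)$-regular. Here $d$ is an effective dimension, and no bound below depends on $d_x$ or $d_y$.

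**Lemma 1 (Examples).** *Let $d\ge16$.*

*(a) Let $W\in\mathbb R^D$, $D\ge d$, be centered with $\mathbb E\|W\|^2=D$, Poincaré constant at most $L$, and density at most $L^D$. Then $W/\sqrt D$ is $(d,K)$-regular with $K$ depending only on $L$.*

*(b) If $\sqrt d\ge2L$, a centered Gaussian vector whose covariance has trace one and operator norm at most $L/d$ is $(d,2L\vee8)$-regular.*

Every isotropic log-concave law satisfies (a) with a universal $L$. The Poincaré bound is the Kannan–Lovász–Simonovits theorem [14, 15], and the density bound is the slicing theorem [16]. These two results are used only to supply examples. Standardized product measures with bounded Poincaré constants and bounded coordinate densities also satisfy (a).

Throughout,
$$\lambda:=\frac{\sqrt d}{k},\qquad \varepsilon_\lambda:=\exp(-\lambda^{1/10}),\qquad p:=\text{the largest even integer}\le\lambda^{1/10}.$$
The positive constants $c,C,\lambda_0$ and those implicit in $O(\cdot)$ depend only on $K$. We have not optimized constants or the exponents of $\lambda$ in error terms.

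### 2.2 Expansion of $k$-SMI in Overlaps

Our main tool expresses $k$-SMI through inner products of a few samples. Given $j$ samples, let $\Gamma^X_{il}=\langle X_i,X_l\rangle-\delta_{il}$, and define $\Gamma^Y$ likewise. For $S\subseteq[j]$, let $\Gamma_S$ be $\Gamma$ with all rows and columns outside $S$ set to zero. Put
$$q(\Gamma)=\mathbf 1^\top\big((I+\Gamma)^{-1}-I\big)\mathbf 1,\qquad F(\Gamma)=\big[\det(I+\Gamma)\,(1+q(\Gamma))\big]^{-k/2}.$$
Let $\bar F(\Gamma)=F(\Gamma)$ if $\|\Gamma\|_1\le1/4$, and $\bar F(\Gamma)=1$ otherwise. Define
$$\Psi_j:=\sum_{S\subseteq[j]}(-1)^{j-|S|}\big(\bar F(\Gamma^X_S)-1\big)\big(\bar F(\Gamma^Y_S)-1\big).$$

**Proposition 1 (Overlap expansion).** *For every law in $\mathcal P_{d,K}$ and $\lambda\ge\lambda_0$,*
$$\Big|\mathsf{SI}_k(X;Y)-\sum_{j=2}^{p-1}\frac{(-1)^j}{j(j-1)}\,\mathbb E\Psi_j\Big|\le C\varepsilon_\lambda .$$
*Moreover, $\|\Psi_j\|_{L^2}\le Ce^{-j}\lambda^{-2}$ for $2\le j<p$, and $\|\Psi_j\|_{L^2}\le Ce^{-j}\lambda^{-4}$ for $7\le j<p$.*

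The proof is in Appendix A.4. In particular, $k$-SMI is finite on this class even when the MI is infinite.

## 3 Asymptotics of $k$-SMI in High Dimensions

### 3.1 The Kernel Formula

For a pair $\alpha=(s,t)$ of nonnegative integers, let $|\alpha|=s+2t$ and
$$\Phi_\alpha(x)=(\|x\|^2-1)^t\,x^{\otimes s},\qquad w_\alpha=\frac{(k/2)_t\,(k+2t)_s}{t!\,s!}.$$
By the binomial series, $\sum_\alpha w_\alpha\langle\Phi_\alpha(x),\Phi_\alpha(x')\rangle$ is the expansion of the kernel in Section 1.1. Let $\kappa(x,x')$ be the same sum restricted to $|\alpha|\le p$. Its HSIC is
$$\begin{aligned}\mathsf H_k(X;Y)&:=\mathbb E\big[\kappa(X_1,X_2)\big(\kappa(Y_1,Y_2)-2\kappa(Y_1,Y_3)+\kappa(Y_3,Y_4)\big)\big]\\&=\sum_{1\le|\alpha|,|\beta|\le p}w_\alpha w_\beta\,\big\|\mathrm{Cov}\big(\Phi_\alpha(X),\Phi_\beta(Y)\big)\big\|^2 .\end{aligned}\tag{2}$$

**Theorem 1 (Kernel formula).** *For every law in $\mathcal P_{d,K}$ and $\lambda\ge\lambda_0$,*
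$$\Big|\mathsf{SI}_k(X;Y)-\tfrac12\mathsf H_k(X;Y)\Big|\le C\lambda^{-1/4}\,\mathsf H_k(X;Y)+C\varepsilon_\lambda .$$

Theorem 1 is proven in Appendix A.5. If $k\le d^{1/2-\delta}$ for a fixed $\delta>0$, then $\varepsilon_\lambda$ is smaller than every power of $d$. The ratio $2\mathsf{SI}_k/\mathsf H_k$ then tends to one whenever either quantity is bounded below by a power of $1/d$.

**Remark 1 (Which dependence is visible).** All terms in (2) are nonnegative, and the first is $k^2\|\mathrm C_{XY}\|^2$. The term of index $(\alpha,\beta)$ is at most a constant, depending on $K,|\alpha|,|\beta|$, times $(k/\sqrt d)^{|\alpha|+|\beta|}$; see (13). So each additional order of dependence lowers the bound by a factor $k/\sqrt d$. That the usual HSIC is dominated by linear dependence in high dimension was shown in [17].

### 3.2 Approximation by Gaussian $k$-SMI

**Theorem 2 (Sharp residual).** *Let $\lambda\ge\lambda_0$. Every law in $\mathcal P_{d,K}$ satisfies*
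$$\Big|\mathsf{SI}_k(X;Y)-\frac{k^2}{2}\|\mathrm C_{XY}\|^2\Big|\le C\frac{k^4}{d^2},\tag{3}$$
*and*
$$\frac{k^4}{5d^2}\le\sup_{\mathcal P_{d,K}}|\mathrm{Res}_k(X;Y)|\le C\frac{k^4}{d^2}.$$
*If $\lambda\to\infty$ and $(d/k)\|\mathrm C_{XY}\|\to\infty$, then $\mathsf{SI}_k(X;Y)/\mathsf{SI}_k(X^*;Y^*)\to1$. For each $M>0$ there are laws with $(d/k)\|\mathrm C_{XY}\|=M$ for which the lower limit of this ratio, as $\lambda\to\infty$, is at least $1+1/(2M^2)$.*

The proof is in Appendix A.6. For $d$-dimensional vectors scaled to have identity covariance, the condition says that the cross-covariance has Frobenius norm much larger than $k$. When it fails, Theorem 1 still gives the leading term.

**Remark 2 (Comparison to [3]).** The assumptions are not nested. Our Poincaré condition is stronger than the moment conditions that [3] places on the marginals. On the other hand, [3] bounds the Fisher information of the joint law, while we assume nothing about the coupling.

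## 4 Estimation of $k$-SMI in High Dimensions

The estimators below use the normalization of Definition 1. That is, the mean and total variance of each marginal are treated as known.

### 4.1 Minimax Risk

Given $n$ samples, let $\hat\Psi_j$ be the average of $\Psi_j$ over $\lfloor n/j\rfloor$ disjoint blocks of size $j$. Set
$$\widehat{\mathsf{SI}}_k:=\sum_{j=2}^{J}\frac{(-1)^j}{j(j-1)}\hat\Psi_j,\qquad J=(p-1)\wedge\lfloor\log n\rfloor .$$
This takes time polynomial in $n,d_x,d_y$ and involves neither random projections nor density estimation. Unbiased estimation of a polynomial approximation is a familiar device for discrete entropy [18].

**Theorem 3 (Minimax risk).** *If $\lambda\ge\lambda_0$ and $1\le n\le1/\varepsilon_\lambda$, then*
$$c\,\frac{k^2}{d\sqrt n}\le\inf_{\hat S}\sup_{\mathcal P_{d,K}}\mathbb E\big|\hat S-\mathsf{SI}_k(X;Y)\big|\le C\,\frac{k^2}{d\sqrt n},$$
*and $\widehat{\mathsf{SI}}_k$ attains the upper bound. The lower bound holds for all $n\ge 1$.*

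### 4.2 Relative Accuracy and Independence Testing

Let $\Phi=(\sqrt{w_\alpha}\,\Phi_\alpha)_{|\alpha|\le p}$ and $N=\lfloor n/2\rfloor$. Define
$$W_i=\tfrac12\big(\Phi(X_{2i-1})-\Phi(X_{2i})\big)\otimes\big(\Phi(Y_{2i-1})-\Phi(Y_{2i})\big),\qquad \hat{\mathsf H}=\frac1{N(N-1)}\sum_{i\ne l}\langle W_i,W_l\rangle .$$
The statistic $\hat{\mathsf H}$ is computed from values of $\kappa$ alone.

**Theorem 4 (Detection threshold).** *Let $\lambda\ge\lambda_0$. For every law in $\mathcal P_{d,K}$ and $n\ge4$,*
$$\mathbb E\big|\tfrac12\hat{\mathsf H}-\mathsf{SI}_k\big|\le C\Big(\lambda^{-1/4}\,\mathsf{SI}_k+\sqrt{\frac{k^2\,\mathsf{SI}_k}{dn}}+\frac{k^2}{dn}+\varepsilon_\lambda\Big).\tag{4}$$
*For $\sqrt{\varepsilon_\lambda}\le\tau\le k^2/(4d)$, consider testing independence against $\mathsf{SI}_k\ge\tau$ over $\mathcal P_{d,K}$, with both error probabilities at most $1/4$. The least sufficient sample size lies between $ck^2/(d\tau)$ and $Ck^2/(d\tau)$.*

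For example, take $k$ fixed and $\tau\asymp d^{-2}$. An additive error bound of order $n^{-1/2}$ would call for $n\gtrsim d^4$, whereas the true requirement is $n\asymp d$. The lower bound is a second-moment argument of the kind used for linear independence testing in [19].

### 4.3 Exponential Sample Complexity Beyond $\sqrt d$

**Theorem 5 (Loss of scalability).** *Let $5\sqrt d\le k\le d/2$ and $n\le\frac12\exp(k^2/(8d))$. For every estimator $\hat S$ there is a coupling of two $\mathcal N(0,I_d/d)$ vectors such that*
$$\mathbb E\big|\hat S-\mathsf{SI}_k(X;Y)\big|\ge\frac{k^2}{22\,d}.$$

Below the threshold, the error $k^2/d$ shrinks like $n^{-1/2}$. Above it, the error stays of order $k^2/d$ until $n$ is exponential in $k^2/d$. Theorems 3–5 are proven in Appendix A.7.

## 5 Summary and Concluding Remarks

For regular marginals and $k\ll\sqrt d$, $k$-SMI is asymptotically an explicit kernel statistic, whatever the coupling. We obtained the sharp size of the residual in (1), the condition for the Gaussian part to dominate, and the optimal rates for estimation and testing. For $k\gg\sqrt d$, estimation is exponentially hard.

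Several questions remain. We do not know whether $\exp(O(k^2/d))$ samples suffice above the threshold, or whether the upper bound in Theorem 3 persists for $n>1/\varepsilon_\lambda$. Marginals dominated by a few directions fall outside our class, and their slices need not be close to Gaussian. Finally, our value of $\lambda_0$ is very large, so the accuracy of the kernel formula in moderate dimension deserves numerical study.

## A Proofs of Results in the Main Text

We use the following consequence of a Poincaré inequality with constant $C_P$ [20]. For every 1-Lipschitz $g$ and $s\ge1$, with absolute constants,
$$\mathbb P(|g-\mathbb Eg|>t)\le Ce^{-ct/\sqrt{C_P}},\qquad\|g-\mathbb Eg\|_{L^s}\le Cs\sqrt{C_P}.\tag{5}$$
In Sections A.2–A.6, and in the proofs of Theorems 3 and 4, $\lambda$ is sufficiently large in terms of $K$. In particular, $8\le p\le\sqrt d/4$.

### A.1 Proof of Lemma 1

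The Poincaré condition is immediate in both cases.

(a) Here constants depend on $L$. Let $X=W/\sqrt D$, $t\le1/2$, and $\ell=\dim E\le\sqrt d\le D/4$. By (5),
$$\mathbb P(\|X\|>1/t)\le Ce^{-c\sqrt D/t}\le Ct^{c\sqrt D}.$$
A ball of radius $\sqrt D$ in $\mathbb R^i$ has volume at most $(2\pi)^{i/2}e^{D/2}$. Applying this in $E$ and $E^\perp$ gives
$$\mathbb P\big(\mathrm{dist}(X,E)\le t,\ \|X\|\le1/t\big)\le(Le\sqrt{2\pi})^Dt^{D-2\ell}\le(Ct)^{D/2}.$$
For $K$ large and $Kt\le1$, the sum of the two bounds is at most $(Kt)^{\sqrt d/K}$.

(b) We have $\mathrm{dist}(X,E)^2=\sum_i\mu_i\xi_i^2$ with independent standard normal $\xi_i$, $0\le\mu_i\le L/d$, and $\sum_i\mu_i\ge1/2$. Take $\theta=d/(Lt^2)$. By Chernoff's bound and concavity of the logarithm,
$$\mathbb P(\mathrm{dist}(X,E)\le t)\le e^{\theta t^2}\prod_i(1+2\theta\mu_i)^{-1/2}\le e^{d/L}(1+2/t^2)^{-d/(4L)}\le(e^2t)^{d/(2L)}.\qquad\square$$

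### A.2 Estimates for Overlaps

Let $0\le\sigma^2\le1/d$. For $j\le p$ samples, put $\Gamma^{X,\sigma}=\Gamma^X+\sigma^2I$, define $\Gamma^{Y,\sigma}$ likewise, and let $m=\|\Gamma^{X,\sigma}\|_1+\|\Gamma^{Y,\sigma}\|_1$.

**Lemma 2.** *(a) For $1\le s\le\sqrt d$ and $0<t\le1$,*
$$\|m\|_{L^s}\le\frac{Csj^2}{\sqrt d},\qquad\mathbb P(m>t)\le Ce^{-ct\sqrt d/j^2},\qquad\mathbb Ee^{c\sqrt d\,(m\wedge1)/j^2}\le C.$$

*(b) We have $\mathbb E\det(I+\Gamma^{X,\sigma}_S)^{-2k}\le C^{jk}$ for $S\subseteq[j]$, and $\mathbb E\|X_1-X_2\|^{-2k}\le C^k$. The same holds for $Y$.*

*Proof.* (a) Since $1-K/d\le(\mathbb E\|X\|)^2\le1$, (5) gives $\big\|\|X\|-1\big\|_{L^s}\le Cs/\sqrt d$. In particular, $\|X\|$ has bounded $L^s$ norm for $s\le2\sqrt d$. By Cauchy–Schwarz, $\big\|\|X\|^2-1\big\|_{L^s}\le Cs/\sqrt d$ for $s\le\sqrt d$. Applying (5) conditionally on $X_2$ gives the same bound for $\langle X_1,X_2\rangle$.

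Summing over entries proves the first claim. Markov's inequality with $s=ct\sqrt d/j^2$ proves the second, which is trivial if $s<1$. Integrating the tail proves the third.

(b) Condition 2 of Definition 1 gives $\mathbb E\,\mathrm{dist}(X,E)^{-s}\le2K^s$ for $s\le\sqrt d/(2K)$. The determinant is at least the Gram determinant of $(X_i)_{i\in S}$. The latter is the product of the squared distances from each vector to the span of its predecessors. Condition successively, with $s=4k$. Finally, $\|X_1-X_2\|\ge\mathrm{dist}(X_1,\mathrm{span}\,X_2)$. $\square$

Let $\varphi$ be the standard normal density on $\mathbb R^k$, and define
$$f_u(\Gamma)=\det(I+\Gamma)^{-k/2}\exp\big(-\|u\|^2q(\Gamma)/2\big),\qquad u\in\mathbb R^k.$$
For complex symmetric $\Gamma$ with $\|\Gamma\|_1\le1/4$, the power series of $\log\det(I+\Gamma)$ and of $q(\Gamma)$ are each bounded by $\frac43\|\Gamma\|_1$. Hence $f_u$ and $F$ are holomorphic near this ball, and on it
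$$|\log f_u(\Gamma)|\le\tfrac23(k+\|u\|^2)\|\Gamma\|_1,\qquad|\log F(\Gamma)|\le2k\|\Gamma\|_1.\tag{6}$$
For real $\Gamma$ in the ball, Gaussian integration gives $F(\Gamma)=\int f_u(\Gamma)\varphi(u)\,du$.

**Lemma 3 (Cancellation).** *Let $2\le j\le p$ and $1\le\theta\le c\sqrt d/j^2$. Let $h(\Gamma,\Gamma')$ be a function of two symmetric $j\times j$ matrices that is holomorphic near the ball $\|\Gamma\|_1+\|\Gamma'\|_1\le1/4$. Suppose $|h|\le4e^{\theta(\|\Gamma\|_1+\|\Gamma'\|_1)}$ on the ball. Put*
$$Dh(\Gamma,\Gamma')=\sum_{S\subseteq[j]}(-1)^{j-|S|}h(\Gamma_S,\Gamma'_S).$$
*The Taylor series of $Dh$ consists of those terms of $h$ that involve all $j$ indices. In particular, it has no terms of degree below $j/2$. If it has no terms of degree below an integer $\nu\in[j/2,j]$, then*
$$\big\|Dh(\Gamma^{X,\sigma},\Gamma^{Y,\sigma})\,\mathbf 1\{m\le1/4\}\big\|_{L^2}\le\big(C\theta j^3/\sqrt d\big)^\nu.$$

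*Proof.* A monomial whose entries use exactly the index set $S_0$ is multiplied by $\sum_{S\supseteq S_0}(-1)^{j-|S|}=\mathbf 1\{S_0=[j]\}$. Each entry involves at most two indices. This proves the claims about the Taylor series.

On $\{0<m\le1/4\}$, let $R=1\vee(4\theta m)^{-1}$, so that $Rm\le1/4$. The function $z\mapsto Dh(z\Gamma^{X,\sigma},z\Gamma^{Y,\sigma})$ vanishes to order $\nu$ at zero. It is bounded by $C2^je^{\theta m}$ on $|z|\le R$. By the Schwarz lemma, its value at $z=1$ has modulus at most $C2^j(4\theta m)^\nu e^{\theta m}$. By Hölder's inequality and Lemma 2(a), the required norm is at most
$$C2^j(4\theta)^\nu\|m\|_{L^{4\nu}}^\nu\big\|e^{\theta(m\wedge1)}\big\|_{L^4}\le(C\theta j^3/\sqrt d)^\nu.\qquad\square$$

### A.3 Estimates for Slice Densities

Let $G,G'$ be independent standard Gaussian matrices of sizes $k\times d_x$ and $k\times d_y$. Their row spaces are uniformly distributed, and MI is invariant under invertible linear maps. Therefore $\mathsf{SI}_k=\mathsf I(GX;G'Y\mid G,G')$.

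For $0<\sigma^2\le1/d$, let $U=GX+\sigma Z$ and $V=G'Y+\sigma Z'$, with independent standard normal noises. Put $I_\sigma=\mathsf I(U;V\mid G,G')$. By data processing, lower semicontinuity of MI and monotone convergence, $I_\sigma\uparrow\mathsf{SI}_k$ as $\sigma\downarrow0$.

Let $Q$ be the law under which $G,G'$ are as above and $u,v$ are independent standard normal vectors in $\mathbb R^k$. Let $\pi(u,v)$, $\pi_U(u)$ and $\pi_V(v)$ be the densities of $(U,V)$, $U$ and $V$ given $(G,G')$. Set
$$r=\frac{\pi(u,v)}{\varphi(u)\varphi(v)},\qquad a=\frac{\pi_U(u)}{\varphi(u)},\qquad b=\frac{\pi_V(v)}{\varphi(v)}.$$
Then $I_\sigma=\mathbb E_Q[r\log(r/(ab))]$. We write
$$T=36kp,\qquad \mathcal B=\{\|u\|^2\le T,\ \|v\|^2\le T\}.$$

Given the samples, the vectors $GX_i+\sigma Z_i$ are jointly Gaussian with covariance $(I+\Gamma^{X,\sigma})\otimes I_k$. Evaluate their joint density at $(u,\dots,u)$, and do the same for $Y$. For fixed $u,v$ and $S,S'\subseteq[p]$, this gives
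$$\mathbb E_{G,G'}\big[r^{|S\cap S'|}a^{|S\setminus S'|}b^{|S'\setminus S|}\big]=\mathbb E\big[f_u(\Gamma_S^{X,\sigma})\,f_v(\Gamma^{Y,\sigma}_{S'})\big].\tag{7}$$
Since $q(\Gamma_S^{X,\sigma})\ge-p$, Lemma 2(b) also gives
$$\Big\|\sup_{\|u\|^2\le T}f_u(\Gamma^{X,\sigma}_S)\Big\|_{L^4}\le C^{pk}e^{pT/2}\le e^{Ckp^2}.\tag{8}$$
For $p$ samples, Lemma 2(a) gives $\mathbb P(m>1/4)\le Ce^{-ck\lambda/p^2}$. As $p\le\lambda^{1/10}$, this probability is small enough to absorb any fixed power of the bound in (8).

**Lemma 4.** *Each of $(r-1)\mathbf 1_{\mathcal B}$, $(a-1)\mathbf 1_{\mathcal B}$ and $(b-1)\mathbf 1_{\mathcal B}$ has $L^p(Q)$ norm at most $C\lambda^{-3/10}$.*

*Proof.* Fix $(u,v)\in\mathcal B$, and let $h=f_u(\Gamma)f_v(\Gamma')$ and $j=p$. By (7),
$$\mathbb E_{G,G'}(r-1)^p=\mathbb E\,Dh(\Gamma^{X,\sigma},\Gamma^{Y,\sigma}).$$
By (6), Lemma 3 applies with $\theta=T$ and $\nu=p/2$. So the event $\{m\le1/4\}$ contributes at most $(Cp^4/\lambda)^{p/2}\le(C\lambda^{-3/10})^p$. By (8) and Hölder's inequality, its complement contributes at most $2^p\exp(Ckp^2-ck\lambda/p^2)\le\lambda^{-p}$. Since $p$ is even, this proves the bound for $r$. For $a$ and $b$, drop one factor of $h$. $\square$

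**Lemma 5.** *For $S,S'\subseteq[p]$, we have $\|\bar F(\Gamma^X_S)\|_{L^4}\le C$, likewise for $Y$, and*
$$\limsup_{\sigma\to0}\Big|\mathbb E_Q\big[r^{|S\cap S'|}a^{|S\setminus S'|}b^{|S'\setminus S|}\mathbf 1_{\mathcal B}\big]-\mathbb E\big[\bar F(\Gamma^X_S)\bar F(\Gamma^Y_{S'})\big]\Big|\le Ce^{-4p}.$$

*Proof.* The first claim follows from (6) and Lemma 2(a). Let $F_\sigma=\int_{\|u\|^2\le T}f_u(\Gamma_S^{X,\sigma})\varphi(u)\,du$. By (7) and Cauchy–Schwarz, it suffices to show that
$$\limsup_{\sigma\to0}\|F_\sigma-\bar F(\Gamma_S^X)\|_{L^2}\le e^{-4p},$$
since the same argument applies to $Y$.

On $\{\|\Gamma_S^X\|_1\le1/4\}$, $F_\sigma\to F_0$ uniformly, and (6) gives
$$0\le\bar F-F_0\le\int_{\|u\|^2>T}e^{(k+\|u\|^2)/6}\varphi(u)\,du\le e^{k/6}3^{k/2}e^{-T/6}\le e^{-5p}.$$
On the complement $\bar F=1$. By (8), this event contributes at most $\exp(Ckp^2-ck\lambda/p^2)\le e^{-5p}$ to the norm. $\square$

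**Lemma 6.** *The functions $r\log_+r$, $a\log_+a$ and $b\log_+b$ are $Q$-integrable, and*
$$\mathbb E_Q\big[(r\log_+r+a\log_+a+b\log_+b+r+ab+1)\mathbf 1_{\mathcal B^c}\big]\le Ce^{-2p}.$$
*For every event $\Xi$,*
$$\mathbb E_Q\big[r\big(\log_+\tfrac1a+\log_+\tfrac1b\big)\mathbf 1_\Xi\big]\le3\big(\mathbb E_Q[r\mathbf 1_\Xi]\big)^{1/2}.$$

*Proof.* Under each of the probability measures $Q,rQ,aQ,bQ,abQ$, the vector $u$ is either standard normal or distributed as $U$. The analogous statement holds for $v$. Given $X$, we have $U\sim\mathcal N(0,(\|X\|^2+\sigma^2)I_k)$. So each measure gives $\mathcal B^c$ mass at most
$$Ce^{-c\sqrt d}+2\,\mathbb P(2\chi_k^2>T)\le Ce^{-4kp}.$$

Next, by Cauchy–Schwarz and Lemma 2(b),
$$\mathbb E\,\pi(U,V)\le\mathbb E\big[\|X_1-X_2\|^{-k}\|Y_1-Y_2\|^{-k}\big]\le C^k.$$
Markov's inequality then gives $\mathbb E\log_+^2\pi(U,V)\le Ck^2$. Since $\mathbb E\|U\|^4+\mathbb E\|V\|^4\le Ck^2$, we get $\mathbb E_Q[r\log_+^2r]\le Ck^2$. The same argument applies to $a$ and $b$. By Cauchy–Schwarz, the first expectation in the lemma is at most $Cke^{-2kp}\le Ce^{-2p}$.

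Finally, $\mathbb E_Q[r\mathbf 1\{a\le e^{-t}\}]=\mathbb E_Q[a\mathbf 1\{a\le e^{-t}\}]\le e^{-t}$. Hence $\mathbb E_Q[r\log_+^2(1/a)]\le2$, and likewise for $b$. Cauchy–Schwarz gives the last claim. $\square$

### A.4 Proof of Proposition 1

Let $\psi(t)=t\log t-t+1$, so that $0\le\psi(t)\le t\log_+t+1$. Then
$$I_\sigma=\mathbb E_Q[\psi(r)-\psi(a)-\psi(b)].$$
By Lemma 6, $\mathcal B^c$ contributes $O(e^{-2p})$. For every $t\ge0$, Taylor's formula gives
$$\Big|\psi(t)-\sum_{j=2}^{p-1}\frac{(-1)^j(t-1)^j}{j(j-1)}\Big|=\frac1{p-1}\Big|\int_1^t\Big(\frac{t-s}{s}\Big)^{p-1}ds\Big|\le|t-1|^p,$$
because $|t-s|/s\le|t-1|$ for $s$ between $1$ and $t$. By Lemma 4, the remainders on $\mathcal B$ contribute $O(e^{-p})$.

Expand each power binomially and apply Lemma 5. Since $\sum_{S\subseteq[j]}(-1)^{j-|S|}=0$,
$$\limsup_{\sigma\to0}\Big|\mathbb E_Q\big[\big((r-1)^j-(a-1)^j-(b-1)^j\big)\mathbf 1_{\mathcal B}\big]-\mathbb E\Psi_j\Big|\le C2^je^{-4p}.$$
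Summing over $j$ and letting $\sigma\to0$ proves the expansion, as $e^{-p}\le e^2\varepsilon_\lambda$.

For the norm bounds, apply Lemma 3 with $\sigma=0$, $\theta=2k$ and $h=(F(\Gamma)-1)(F(\Gamma')-1)$. This $h$ has no terms of degree below two, so we may take $\nu_j=2\vee\lceil j/2\rceil$. On $\{m\le1/4\}$ we have $\Psi_j=Dh$. The complement contributes at most
$$C2^je^{k}e^{-c\sqrt d/j^2}\le(Cj^3/\lambda)^{\nu_j}$$
to the $L^2$ norm, where we used $k\ll\sqrt d/j^2$ and $e^{-y}\le(\nu/y)^\nu$. Thus
$$\|\Psi_j\|_{L^2}\le(Cj^3/\lambda)^{\nu_j}.$$
For $j\le24$ this gives both claims, since $\nu_j\ge2$ always and $\nu_j\ge4$ for $j\ge7$. For $24<j<p$, it is at most $(C\lambda^{-7/10})^{j/2}\le\lambda^{-j/3}\le e^{-j}\lambda^{-4}$. $\square$

### A.5 Proof of Theorem 1

**Step 1: reduction to a quadratic functional.** Write $I_\sigma=\mathbb E_Q\Theta$, where $\Theta=ab\,\psi(r/(ab))$. Let $\eta=\lambda^{-1/4}$, and let $\Omega$ be the part of $\mathcal B$ on which $|r-1|$, $|a-1|$ and $|b-1|$ are all at most $\eta$. By Lemma 4,
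$$Q(\mathcal B\setminus\Omega)\le3(C\lambda^{-1/20})^p\le e^{-4p}.$$
The same lemma shows that $r,a,b$ have bounded eighth moments on $\mathcal B$. So by Cauchy–Schwarz,
$$\mathbb E_Q\big[(r+r^2+ab+a^2b^2)\mathbf 1_{\mathcal B\setminus\Omega}\big]\le Ce^{-2p}.\tag{9}$$
Everywhere,
$$0\le\Theta\le r\log_+r+r\log_+\tfrac1a+r\log_+\tfrac1b+ab.$$
Hence (9) and Lemma 6 give $\mathbb E_Q[\Theta\mathbf 1_{\Omega^c}]\le Ce^{-p}$. On $\Omega$, Taylor's formula gives $\Theta=(\frac12+O(\eta))(r-ab)^2$. Using (9) again,
$$I_\sigma=\big(\tfrac12+O(\eta)\big)\,\mathbb E_Q\big[(r-ab)^2\mathbf 1_{\mathcal B}\big]+O(e^{-p}).\tag{10}$$

**Step 2: passage to overlaps.** Apply Lemma 5 to $r^2$, $rab$ and $a^2b^2$. Up to an error with upper limit $O(e^{-4p})$ as $\sigma\to0$, the expectation in (10) equals
$$\mathbb E\Big[\bar F(\Gamma^X_{\{1,2\}})\Big(\bar F(\Gamma^Y_{\{1,2\}})-2\bar F(\Gamma^Y_{\{1,3\}})+\bar F(\Gamma^Y_{\{3,4\}})\Big)\Big].\tag{11}$$

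**Step 3: identification of the kernel.** For a $2\times2$ matrix, direct computation gives
$$F(\Gamma)=\big[(1-\Gamma_{12})^2-\Gamma_{11}\Gamma_{22}\big]^{-k/2}.\tag{12}$$
For $\Gamma=\Gamma^X$, its homogeneous part of degree $\ell$ is
$$\kappa_\ell=\sum_{|\alpha|=\ell}w_\alpha\langle\Phi_\alpha(X_1),\Phi_\alpha(X_2)\rangle.$$
Let $M=\max_{i,l\le2}|\Gamma^X_{il}|$. The coefficients in (12) are nonnegative. Setting all entries equal to $z$ turns (12) into $(1-2z)^{-k/2}$, whose coefficient of $z^\ell$ is at most $(2k)^\ell$. Hence $|\kappa_\ell|\le(2kM)^\ell$, and Lemma 2(a) gives
$$\|\kappa_\ell\|_{L^4}\le(C\ell/\lambda)^\ell\quad(1\le\ell\le p),\qquad\|\kappa(X_1,X_2)-1\|_{L^4}\le C/\lambda.\tag{13}$$

On $\{kM\le1/16\}$ we have $\bar F=F$ and $|F-\kappa|\le8^{-p}$. The complement has probability at most $Ce^{-c\lambda}$, and both kernels are bounded in $L^4$. Thus $\|\bar F-\kappa\|_{L^2}\le Ce^{-p}$, and likewise for $Y$. So (11) equals $\mathsf H_k+O(e^{-p})$. Substituting into (10) and letting $\sigma\to0$ proves the theorem. $\square$

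### A.6 Proof of Theorem 2

**Upper bound.** By Proposition 1, the terms with $j\ge7$ contribute $O(\lambda^{-4})$.

For $j\le6$, let $h=(F(\Gamma)-1)(F(\Gamma')-1)$. By (6) and Cauchy's estimates, the degree-$\ell$ part of $Dh$ is at most $C(8km)^\ell$ in modulus. On $\{km\le1/16\}$, $\Psi_j$ therefore differs from the cubic Taylor polynomial of $Dh$ by $O((km)^4)$, which has mean $O(\lambda^{-4})$. The complement has probability at most $Ce^{-c\lambda}$, and both functions are bounded in $L^2$. It remains to compute the means of the terms of degree two and three.

The linear part of $F$ is $k\sum_{i<l}\Gamma_{il}$, and its quadratic coefficients are $O(k^2)$. By (12), the monomials $\Gamma_{ii}^2$ and $\Gamma_{ii}\Gamma_{il}$ do not occur. Every entry of $\Gamma^X$ and $\Gamma^Y$ is centered in each of its sample indices. So a monomial has mean zero if some index occurs in only one factor.

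In degree two, only $k^2\Gamma^X_{12}\Gamma^Y_{12}$ survives. It belongs to $j=2$ and contributes $k^2\|\mathrm C_{XY}\|^2/2$.

In degree three, the coefficients are $O(k^3)$. Up to relabeling and exchanging $X$ with $Y$, the surviving monomials have means
$$\begin{aligned}\mathbb E\big[(\Gamma^X_{12})^2\Gamma^Y_{12}\big]&=\|\mathrm{Cov}(X\otimes X,Y)\|^2,\\ \mathbb E\big[\Gamma^X_{12}\Gamma^X_{13}\Gamma^Y_{23}\big]&=\mathrm{Tr}(\Sigma_X\mathrm C_{XY}\mathrm C_{XY}^\top),\\ \mathbb E\big[\Gamma^X_{11}\Gamma^X_{22}\Gamma^Y_{12}\big]&=\|\mathrm{Cov}(\|X\|^2,Y)\|^2,\end{aligned}$$
where $\Sigma_X$ is the covariance of $X$.

If a random vector $\xi$ has covariance at most $vI$, then $\|\mathrm{Cov}(\xi,Y)\|^2\le v\,\mathbb E\|Y\|^2=v$, by Cauchy–Schwarz in each coordinate of $Y$. The Poincaré inequality gives $\Sigma_X,\Sigma_Y\preceq(K/d)I$. It also gives $\mathrm{Var}(X^\top\Lambda X)\le4(K/d)^2\|\Lambda\|^2$ for every matrix $\Lambda$, and $\mathrm{Var}\|X\|^2\le4K/d$. The three means are therefore at most $4K^2/d^2$, $K^2/d^2$ and $4K^2/d^2$. This proves (3).

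By Lemma 1(b), $(X^*,Y^*)\in\mathcal P_{d,2K}$, so (3) applies to it too. This yields the upper bound on the residual and the convergence of the ratio.

**Two families of examples.** All our lower bounds use $\mathcal N(0,I_d/d)$ marginals, embedded in $\mathbb R^{d_x}$ and $\mathbb R^{d_y}$. By the representation with Gaussian matrices, the embedding does not change $k$-SMI. By Lemma 1(b), these marginals are regular.

First, let $Y=\beta OX+\sqrt{1-\beta^2}X'$, with $O$ orthogonal, $0\le\beta\le1$, and $X'$ an independent copy of $X$. The MI of a slice is $-\frac12\log\det(I-\beta^2\Lambda\Lambda^\top)$, where $\Lambda=A^\top O^\top B$. Since $\Lambda$ is a contraction and $\mathbb E\|\Lambda\|^2=k^2/d$,
$$\frac{\beta^2k^2}{2d}\le\mathsf{SI}_k(X;Y)\le\frac{\beta^2k^2}{2d(1-\beta^2)}.\tag{14}$$

Second, let $P_w$ be the law of $(X,\zeta X)$, where $\zeta$ is an independent sign with mean $w\in[0,1]$. Then $\|\mathrm C_{XY}\|^2=w^2/d$ and $Y\otimes Y=X\otimes X$. Also $\|\mathrm{Cov}(X\otimes X)\|^2=2(d+1)/d^3$. Keeping the terms $\alpha=\beta=(1,0)$ and $\alpha=\beta=(2,0)$ in (2) gives
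$$\mathsf H_k\ge w^2\lambda^{-2}+\tfrac12\lambda^{-4}.$$

**Sharpness.** For $w=0$ the Gaussian part vanishes, and Theorem 1 gives $\mathrm{Res}_k\ge\lambda^{-4}/5$.

For $w=M/\lambda$ we have $(d/k)\|\mathrm C_{XY}\|=M$. By (14), the Gaussian part is $(1+o(1))M^2\lambda^{-4}/2$. By Theorem 1, $\mathsf{SI}_k\ge(1-o(1))(M^2+\frac12)\lambda^{-4}/2$. This proves the last claim. $\square$

### A.7 Proofs for Section 4

We use Le Cam's two-point bound in the following form. Suppose a functional is at most $s_0$ at one law and at least $s_1>s_0$ on the support of a prior. If the two resulting laws of the data are at total variation distance at most $\delta$, then every estimator has worst-case mean absolute error at least $(s_1-s_0)(1-\delta)/2$.

**Proof of Theorem 3.** For $j\le J$,
$$\mathbb E|\hat\Psi_j-\mathbb E\Psi_j|\le\sqrt{2j/n}\,\|\Psi_j\|_{L^2}.$$
By Proposition 1, these errors sum to $O(\lambda^{-2}n^{-1/2})$. The omitted terms sum to $O(\lambda^{-2}/n)$. Finally, $\varepsilon_\lambda\le\sqrt{\varepsilon_\lambda/n}\le C\lambda^{-2}n^{-1/2}$. This proves the upper bound.

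For the lower bound, let $s(w)$ be the $k$-SMI of $P_w$. The joint law is affine in $w$ and the marginals are fixed, so $s$ is convex. By (3),
$$s(1/2)-s(0)=\lambda^{-2}/8+O(\lambda^{-4})\ge\lambda^{-2}/10.$$
With $w_1=\frac12+\frac1{2\sqrt n}$, convexity gives $s(w_1)-s(1/2)\ge\lambda^{-2}/(10\sqrt n)$. The relative entropy of $P_{w_1}^{\otimes n}$ with respect to $P_{1/2}^{\otimes n}$ is that of the signs, which is at most $1/3$. Pinsker's inequality and Le Cam's bound finish the proof. $\square$

**Proof of Theorem 4.** We have $\|\mathbb EW_1\|^2=\mathsf H_k$, so $\hat{\mathsf H}$ is unbiased for $\mathsf H_k$. The inner product $\langle W_1,W_2\rangle$ is a quarter of the product of two alternating sums, each of four values of $\kappa$. By (13), $\mathbb E\langle W_1,W_2\rangle^2\le C\lambda^{-4}$. Also
$$\mathbb E\langle W_1,\mathbb EW_1\rangle^2\le\mathsf H_k\,\|\mathbb E[W_1\otimes W_1]\|=\mathsf H_k\big(\mathbb E\langle W_1,W_2\rangle^2\big)^{1/2}.$$
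The variance formula for U-statistics gives
$$\mathrm{Var}\,\hat{\mathsf H}\le C\Big(\frac{\mathsf H_k}{\lambda^2n}+\frac1{\lambda^4n^2}\Big).$$
Together with Theorem 1, this proves (4). If $n\ge Ck^2/(d\tau)$, then (4) and Markov's inequality show that the test $\hat{\mathsf H}>\tau$ has both error probabilities at most $1/4$.

For the lower bound, take the Gaussian alternatives in (14), with $\beta^2=2d\tau/k^2\le1/2$ and $O$ uniform on $SO(d)$. Each has $\mathsf{SI}_k\ge\tau$. Under independence, the one-sample likelihood ratios of the alternatives $O$ and $O'$ have inner product $\det(I-\beta^2O^\top O')^{-1}$. So the $\chi^2$-divergence of the $n$-sample mixture from the null satisfies
$$1+\chi^2=\mathbb Ee^{n\xi},\qquad\xi=-\log\det(I-\beta^2O).$$

An $L$-Lipschitz function on $SO(d)$, for the Frobenius norm, is sub-Gaussian with variance proxy $4L^2/(d-2)$ [21]. Here $L=2\beta^2\sqrt d$, so the variance proxy of $\xi$ is at most $32\beta^4$. The exterior powers of $\mathbb R^d$ of degrees $1,\dots,d-1$ have no $SO(d)$-invariant vectors. Hence $\mathbb Ee^{-\xi}=1+(-\beta^2)^d$, and
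$$\mathbb E\xi\le16\beta^4-\log\mathbb Ee^{-\xi}\le18\beta^4.$$
It follows that $1+\chi^2\le\exp(34n^2\beta^4)$. If $n\le1/(100\beta^2)$, the total variation distance is below $1/2$, and no test has both error probabilities at most $1/4$. $\square$

**Proof of Theorem 5.** Let $X\sim\mathcal N(0,I_d/d)$.

Under the first law, $Y=OX$, with $O$ Haar distributed and drawn afresh for each sample. Then $A^\top X$ and $B^\top Y$ are conditionally independent given $\|X\|$. With $\mathsf h$ denoting differential entropy,
$$\mathsf{SI}_k\le\mathsf I(A^\top X;\|X\|^2\mid A)=\mathsf h(\chi^2_d)-\mathsf h(\chi^2_{d-k})\le\tfrac12\log\frac{4\pi ed}{d-k}\le3.$$
Here we used the Gaussian maximum entropy bound, and the fact that the $\chi_i^2$ density is at most $i^{-1/2}$ for $i\ge2$.

For the prior, let $N=\lfloor e^{k^2/(4d)}\rfloor$ and draw independent Haar matrices $O_1,\dots,O_N$ once. Given them, let $Y=O_LX$, with $L$ uniform on $[N]$ and independent of $X$. For every realization of the matrices, the chain rule and (14) with $\beta=1$ give
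$$\mathsf{SI}_k\ge\mathsf I(A^\top X;B^\top Y\mid A,B,L)-\log N\ge\frac{k^2}{2d}-\log N\ge\frac{k^2}{4d}.$$

The $n$ labels are distinct with probability at least $1-n^2/(2N)\ge3/4$. Given that they are distinct, the data, averaged over the prior, have exactly the first law. The total variation distance is therefore at most $1/4$. Since $k^2/d\ge25$, the two values of $k$-SMI differ by at least $k^2/(8d)$. Le Cam's bound gives an error of at least $3k^2/(64d)\ge k^2/(22d)$. $\square$
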